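\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[left=2.0cm,right=2.0cm,top=2.0cm,bottom=2.0cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{B^s_{p,r}}
\newcommand{\DT}{\mathcal{D}_T}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Nowhere uniform continuity of the Camassa--Holm solution map in every Besov space}
\author{Claude}
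\date{Autonomous unpublished manuscript}
\maketitle\noindent{\hrulefill}

{\bf Abstract:} We study the data-to-solution map of the Camassa--Holm equation on the line at an arbitrary fixed time $T>0$. For all $s\in\R$ and $1\le p,r\le\infty$, we show that this map is not uniformly continuous in $\B$ on any neighbourhood of any datum whose classical solution exists up to time $T$. We also determine exactly when the map is continuous on smooth data. It is continuous if $s>1+\frac1p$, if $s=1+\frac1p$ with $p<\infty$ and $r=1$, and in the energy space $H^1$. In every other Besov space it is discontinuous at every point.

\vskip0mm\noindent{\hrulefill}

\section{Introduction}

This paper deals with the Cauchy problem for the Camassa--Holm (CH) equation
\begin{equation}\label{0}
\begin{cases}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}, &t>0,\ x\in\R,\\
u(0,x)=u_0(x), &x\in \R.
\end{cases}
\end{equation}

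The equation goes back to Fuchssteiner--Fokas \cite{FF} and to Camassa--Holm \cite{CH}, who obtained it as an integrable model for shallow water. Its smooth solutions may break in finite time \cite{CE}. Danchin \cite{d1,d3} constructed local solutions in $\B$ for $s>\max\{1+\frac1p,\frac32\}$ and in $B^{3/2}_{2,1}$. Continuous dependence for $r<\infty$ is due to Li--Yin \cite{LY}, and well-posedness in $B^{1+1/p}_{p,1}$, $p<\infty$, to Ye--Yin--Guo \cite{YYG}. In the opposite direction, norm inflation for small data was proved by Byers \cite{By} in $H^s$ with $1<s<\frac32$, by Guo--Liu--Molinet--Yin \cite{GLMY} in $B^{1+1/p}_{p,r}$ with $r>1$, and by Guo--Ye--Yin \cite{GYY} in $B^1_{\infty,1}$.

Non-uniform dependence in Sobolev spaces was established by Himonas--Kenig \cite{HK} on the line, by Himonas--Kenig--Misio{\l}ek \cite{HKM} on the circle, and by Himonas--Misio{\l}ek--Ponce \cite{HMP} in $H^1$. Li--Yu--Zhu \cite{LYZ} proved that the solution map is not uniformly continuous on bounded subsets of $\B$ when
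\begin{equation}\label{old}
s>\max\Big\{1+\frac1p,\frac32\Big\},\qquad r<\infty .
\end{equation}
They found two sequences of solutions which merge at $t=0$ and stay at distance $\gtrsim t$ for small $t$. The spaces $B^{3/2}_{2,1}$ and $C^1$ were treated in \cite{LWYZ} and \cite{YL}. The widest range that we know of is $s>\frac12$, $p,r<\infty$, obtained in \cite{LYZ2}, again for small times. The stronger property of being \emph{nowhere} uniformly continuous was proved by Inci \cite{In} in $H^s$, $s>\frac32$, and by Li--Yu--Zhu \cite{LYZ2} under \eqref{old}, with the lower bound $\gtrsim t$ for small $t$. For the Euler equations, see Bourgain--Li \cite{BL}. Here we prove this stronger property with no restriction on the indices or on the time.

We write \eqref{0} in the transport form
\begin{equation}\label{CH}
\pa_tu+u\pa_xu=\mathbf{P}(u):=-\pa_x(1-\pa^2_x)^{-1}\Big(u^2+\frac12(\pa_xu)^2\Big),\qquad u|_{t=0}=u_0 .
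\end{equation}
A \emph{classical solution} on $[0,T]$ is a solution $u\in C^1([0,T]\times\R)$ of \eqref{CH} such that $u$ and $u_x$ are bounded. Let $\DT$ be the set of data which have such a solution. The solution is unique (Lemma \ref{lag}) and is denoted by $\bS_t(u_0)$. All the solutions constructed in \cite{d1,d3,LY,YYG} are classical. We give the norm $+\infty$ to a function outside $\B$. The main result is the following.

\begin{theorem}\label{th1}
Let $s\in\R$, $(p,r)\in[1,\infty]^2$ and $T>0$. Then $\bS_T$ is nowhere uniformly continuous in $\B$. More precisely, for each $u_0\in\DT\cap\B$ there are $c,\rho_0>0$ with the following property. For every $\rho\in(0,\rho_0]$ there exist $f_n,g_n\in C_c^\infty(\R)$ such that $u_0+f_n$ and $u_0+f_n+g_n$ belong to $\DT$,
$$\|f_n\|_{\B}\le\rho,\qquad \lim_{n\to\infty}\|g_n\|_{\B}=0,$$
and, for $t=T$,
\begin{equation}\label{main}
\liminf_{n\to\infty}\|\bS_t(u_0+f_n+g_n)-\bS_t(u_0+f_n)\|_{\B}\ge c\rho .
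\end{equation}
If $s>1$ and $r<\infty$, then \eqref{main} holds for all $t\in(0,T]$, with the same sequences and the same $c$.
\end{theorem}

\begin{remark}
The last assertion contains the main theorem of \cite{LYZ} (take $u_0=0$) and its nowhere uniform version in \cite{LYZ2}. It is stronger even under \eqref{old}: the lower bound does not degenerate as $t\to0$, and $T$ is any time within the lifespan of $u_0$. For $s\le1$ or $r=\infty$ we claim \eqref{main} only at the prescribed time $T$.
\end{remark}

It is natural to ask in which of these spaces $\bS_T$ is at least continuous. We answer this for data in $W^{\infty,p}=\bigcap_mW^{m,p}(\R)$. This class is preserved by the flow (Lemma \ref{pers}), so all the norms below are finite.

\begin{theorem}\label{th2}
Let $s\in\R$, $(p,r)\in[1,\infty]^2$, $T>0$ and $u_0\in\DT\cap W^{\infty,p}$.
\begin{enumerate}
\item Assume that
\begin{equation}\label{good}
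s>1+\frac1p,\quad\text{or}\quad s=1+\frac1p,\ p<\infty,\ r=1,\quad\text{or}\quad (s,p,r)=(1,2,2).
\end{equation}
Then there is $C>0$ such that all $v_0\in\DT\cap W^{\infty,p}$ close enough to $u_0$ in $\B$ satisfy
$$\sup_{0\le t\le T}\|\bS_t(v_0)-\bS_t(u_0)\|_{\B}\le C\|v_0-u_0\|_{\B}.$$
\item Assume that \eqref{good} fails. Then there exist $g_n\in C_c^\infty(\R)$ such that
\begin{equation}\label{disc}
u_0+g_n\in\DT,\qquad \|g_n\|_{\B}\to0,\qquad \liminf_{n\to\infty}\|\bS_T(u_0+g_n)-\bS_T(u_0)\|_{\B}>0 .
\end{equation}
If in addition $s>\frac12+\frac1p$, or $s=\frac12+\frac1p$ and $\min\{p,r\}<2$, the last limit can be made $+\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
By part 1, the order $\rho$ in \eqref{main} is optimal at smooth data whenever \eqref{good} holds. By part 2, $H^1$ is an isolated exception: it is the only Besov space with $s<1+\frac1p$ in which $\bS_T$ is continuous at some smooth datum. In contrast with \cite{By,GLMY,GYY}, the norm inflation occurs near every smooth datum and at a prescribed time. For $r=\infty$, part 1 does not conflict with the ill-posedness in \cite{LYZ3}, which concerns non-smooth data.
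\end{remark}

\noindent\textbf{Organization of the paper.}
Section 2 collects facts on Besov spaces. Section 3 contains the Lagrangian estimates and three constructions of initial data. The theorems are proved in Section 4. The strategy is as follows.
\begin{itemize}
\item The square root $z$ of the Jacobian of the flow solves an equation $z_{tt}=Vz$. This variable was used by Lenells \cite{Len} for the Hunter--Saxton equation and by Lee \cite{Lee} for CH; see also \cite[Section 4]{LuYY}. We show that $V$ hardly changes under perturbations with small support and small energy, even if their slope is large. So $z$ is almost an explicit affine function of the initial slope.
\item For $s>1$, a small smooth perturbation displaces a cluster of narrow bumps by more than its width. This is the high--low frequency interaction of \cite{HK,LYZ}, in the geometric form used by Inci \cite{In}. We detect the displaced bumps by pointwise finite differences, for which $C^1$ estimates suffice.
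\item For $\frac12+\frac1p\le s<1+\frac1p$, we prescribe $z(T)$ on a short interval by a fixed point argument. This concentrates energy in a profile of our choice exactly at time $T$, with no earlier breaking. For $s\le\frac12+\frac1p$ we use the reverse process, in which energy invisible in $\B$ spreads over an interval of fixed length. Both are smooth counterparts of the peakon--antipeakon collision, see \cite{BC,By}.
\item For $s=1+\frac1p$ we use logarithmic data as in \cite{GLMY} and, as in \cite{GYY}, the fact that $B^0_{\infty,1}$ is not an algebra.
\end{itemize}

\section{Littlewood-Paley analysis}
We fix the following notation.
\begin{itemize}
\item $C^m_b$ is the space of functions on $\R$ with bounded continuous derivatives up to order $m$, and $C_b=C_b^0$.
\item $\phi\in C_c^\infty(-1,1)$ satisfies $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]$.
\item $\alpha=s-\frac1p$. Positive constants $c,C$ may depend on $s,p,r,T,u_0$ and $\phi$. Further dependence is shown by a subscript.
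\item $D_dw(x)=w(x+d)-w(x)$ and $\omega_M(w,\delta)_p=\sup_{|d|\le\delta}\|D_d^Mw\|_{L^p}$.
\end{itemize}

\begin{definition}[\cite{BCD}]
Let $(\Delta_j)_{j\ge-1}$ be the nonhomogeneous dyadic blocks. The space $\B$ consists of the $w\in\mathcal S'(\R)$ with
$\|w\|_{\B}=\big\|(2^{js}\|\Delta_jw\|_{L^p})_{j\ge-1}\big\|_{\ell^r}<\infty$.
\end{definition}

We use freely the embeddings $\B\hookrightarrow B^\alpha_{\infty,r}\hookrightarrow\mathcal S'$ and $W^{1,p}\hookrightarrow B^1_{p,\infty}$, the identity $B^1_{2,2}=H^1$, and the Fatou property: $\|w\|_{\B}\le C\liminf\|w_n\|_{\B}$ if $w_n\to w$ in $\mathcal S'$. See \cite[Chapter 2]{BCD}.

\begin{lemma}[{\cite[Section 2.5.12]{Tr}}]\label{diff}
Let $0<s<M$ with $M\in\mathbb N$. Then $\|w\|_{\B}$ is equivalent to
$$\|w\|_{L^p}+\big\|\big(2^{js}\omega_M(w,2^{-j})_p\big)_{j\ge0}\big\|_{\ell^r}.$$
In particular, $\|w\|_{\B}\ge c\,d^{-s}\|D^M_dw\|_{L^p}$ for $0<d\le1$.
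\end{lemma}

\begin{lemma}\label{upper}
\begin{enumerate}
\item Let $0<s<M$ and $0<\ell\le1$. If $\|w\|_{L^p}\le A$ and $\|\pa_x^Mw\|_{L^p}\le A\ell^{-M}$, then $\|w\|_{B^s_{p,1}}\le CA\ell^{-s}$.
\item If $\|F_j\|_{B^\sigma_{p,\infty}}\le A2^{j(\sigma-s)}$ for $\sigma=s\pm\frac14$ and $K<j\le2K$, then $\|\sum_{j=K+1}^{2K}F_j\|_{\B}\le CAK^{1/r}$.
\end{enumerate}
\end{lemma}
\pf In the first case $\omega_M(w,\delta)_p\le CA\min\{1,(\delta/\ell)^M\}$, and Lemma \ref{diff} applies. In the second case $2^{is}\|\Delta_iF_j\|_{L^p}\le A2^{-|i-j|/4}$, and we use Young's inequality for sequences.\epf

\begin{lemma}[{\cite[Chapters 2 and 3]{BCD}}]\label{transport}
Let $s>1+\frac1p$, or $s=1+\frac1p$, $p<\infty$, $r=1$. Then $B^{s-1}_{p,r}$ and $\B$ are algebras, and $\pa_x(1-\pa_x^2)^{-1}$ is bounded from $B^{s-1}_{p,r}$ to $\B$. If $v,w,h\in L^\infty(0,T;\B)$ and $w_t+vw_x=h$, then
$$\|w(t)\|_{\B}\le \exp\Big(C\int_0^t\|v\|_{\B}\dd\tau\Big)\Big(\|w(0)\|_{\B}+\int_0^t\|h\|_{\B}\dd\tau\Big),$$
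and $w\in C([0,T];\B)$ when $r<\infty$.
\end{lemma}

\section{Preliminaries}
\subsection{Lagrangian estimates for the actual solutions}

Given $u_0\in C_b^1$, we consider the following system for the functions $Z=(Y,U,a,a_t,b,b_t)$ of $(t,\xi)$:
\begin{equation}\label{ode}
Y_t=U,\quad U_t=P_--P_+,\quad a_{tt}=Va,\quad b_{tt}=Vb,\qquad Z|_{t=0}=(0,u_0,1,0,0,1).
\end{equation}
Here
\begin{gather*}
y=\xi+Y,\qquad z=a+\tfrac12u_0'b,\qquad \mathcal E=U^2z^2+2z_t^2,\qquad V=\tfrac12(U^2-P_--P_+),\\
P_-(\xi)=\frac12\int_{-\infty}^\xi e^{y(\xi')-y(\xi)}\mathcal E(\xi')\dd\xi',\qquad
P_+(\xi)=\frac12\int_\xi^{\infty} e^{y(\xi)-y(\xi')}\mathcal E(\xi')\dd\xi' .
\end{gather*}
The system makes sense whatever the sign of $z$. Note that $z_{tt}=Vz$, $z(0)=1$ and $z_t(0)=\frac12u_0'$.

\begin{lemma}\label{lag}
For $u_0\in C^1_b$, system \eqref{ode} has a unique maximal solution with values in $(C_b)^6$. It is continuously differentiable in $t$ with values in $(C_b^1)^6$, and
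\begin{equation}\label{jac}
y_\xi=z^2,\qquad U_\xi=2zz_t .
\end{equation}
Moreover, $u_0\in\DT$ if and only if $Z$ exists on $[0,T]$ and $\inf_{[0,T]\times\R}z>0$. In that case the classical solution $u$ is unique, $u\circ y=U$ and $u_x\circ y=2z_t/z$.
\end{lemma}
\pf The kernels in $P_\pm$ equal $e^{-|\xi-\xi'|}e^{\pm(Y(\xi)-Y(\xi'))}$. Hence the vector field of \eqref{ode} is Lipschitz on bounded subsets of $(C_b)^6$. If $Y\in C^1_b$, then
\begin{equation}\label{dP}
\pa_\xi P_\pm=\pm\big(y_\xi P_\pm-\tfrac12\mathcal E\big).
\end{equation}
So the field is also Lipschitz on bounded subsets of $(C^1_b)^6$, and its $C^1_b$ norm grows at most linearly in $\|Z\|_{C^1_b}$ while $\|Z\|_{L^\infty}$ stays bounded. This gives existence, uniqueness and regularity. By \eqref{ode} and \eqref{dP},
$$\pa_t(y_\xi-z^2)=U_\xi-2zz_t,\qquad \pa_t(U_\xi-2zz_t)=-(P_-+P_+)(y_\xi-z^2).$$
Both differences vanish at $t=0$, and \eqref{jac} follows.

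If $\inf z>0$, then $y(t,\cdot)$ is a $C^1$ diffeomorphism. The function $u=U\circ y^{-1}$ is $C^1$ and bounded, and $u_x\circ y=2z_t/z$ is bounded. Since $\mathcal E=y_\xi\,(u^2+\frac12u_x^2)\circ y$ and $(1-\pa_x^2)^{-1}$ has kernel $\frac12e^{-|x|}$, we have $P_--P_+=\mathbf P(u)\circ y$. Thus $u$ solves \eqref{CH}.

Conversely, let $u$ be a classical solution and $y$ its flow. Put $U=u\circ y$ and $z=\sqrt{y_\xi}=\exp(\frac12\int_0^tu_x\circ y\,\dd\tau)$, so that $\inf z>0$. The same change of variables gives $U_t=P_--P_+$. Differentiating its time integral in $\xi$ and using \eqref{dP}, we get $\pa_t(2zz_t)=\mathcal E-z^2(P_-+P_+)$, that is, $z_{tt}=Vz$. Define $a,b$ by the linear equations in \eqref{ode}. Then $z=a+\frac12u_0'b$, and $Z$ is continuous and bounded together with $Z_t$. Hence $Z$ is the solution of \eqref{ode} in $(C_b)^6$.\epf

For $v_0,\wt v_0\in C^1_b$ we introduce the distance
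$$\bd(v_0,\wt v_0)=\|v_0-\wt v_0\|_{L^\infty}+\Big\|e^{-|\cdot|}*\big(|v_0'-\wt v_0'|+|(v_0')^2-(\wt v_0')^2|\big)\Big\|_{L^\infty}.$$
On bounded subsets of $C^1_b$ it is dominated by the $C^1_b$ distance. For $f\in C^1_c(\R)$ we have
\begin{equation}\label{dist}
\bd(v_0,v_0+f)\le 2(1+\|v_0'\|_{L^\infty})\|f'\|_{L^1}+\|f'\|_{L^2}^2 .
\end{equation}

From now on $u_0\in\DT$ is fixed. Unless stated otherwise, $u,y,z,\dots$ refer to $u_0$, and $\wt u,\wt y,\wt z,\dots$ refer to a perturbed datum $\wt u_0=u_0+f$. We split
\begin{equation}\label{split}
\wt z=\widehat z+\tfrac12\wt b f',\qquad \widehat z:=\wt a+\tfrac12u_0'\wt b .
\end{equation}

\begin{lemma}\label{stab}
There are $\eta_0>0$ and $C_0\ge1$ such that the following holds on $\mathcal N=\{\wt u_0\in C^1_b:\bd(u_0,\wt u_0)\le\eta_0\}$.
\begin{enumerate}
\item The solution of \eqref{ode} exists on $[0,T]$. For any two data in $\mathcal N$ at $\bd$-distance $\eta$, the corresponding functions $Z$ and $V$ differ by at most $C\eta$ on $[0,T]\times\R$.
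\item $C_0^{-1}\le\widehat z\le C_0$ and $C_0^{-1}t/T\le \wt b\le C_0$ on $[0,T]\times\R$.
\item If $\inf_\xi\wt z(T,\xi)>0$, then $\wt u_0\in\DT$, and for $0<t\le T$
\begin{equation}\label{slope}
\wt u_x\circ\wt y=\frac{2\wt b_t}{\wt b}-\frac{2}{\wt b\,\wt z}.
\end{equation}
\item There are $\ep_1>0$ and $\Lambda\ge1$ such that $\mathcal U=\{\wt u_0:\|\wt u_0-u_0\|_{C^1_b}\le\ep_1\}$ is contained in $\mathcal N\cap\DT$. On $\mathcal U$ we have $\Lambda^{-1}\le\wt y_\xi\le\Lambda$, $|\wt u_x|\le C$ and $|\wt u-u|\le C\|\wt u_0-u_0\|_{C^1_b}$.
\item If $z,\wt z$ correspond to any two data $v_0,\,v_0+f\in\mathcal U$, then
\begin{equation}\label{wr}
\big|2(z\wt z_t-z_t\wt z)-f'\big|\le C\,\bd(v_0,v_0+f)\quad\text{on }[0,T]\times\R .
\end{equation}
\end{enumerate}
\end{lemma}
\pf For a datum $v_0$ we have $\mathcal E=\mathcal E_0(Z)+v_0'\mathcal E_1(Z)+(v_0')^2\mathcal E_2(Z)$ with polynomials $\mathcal E_i$. Consider the set where $\bd(u_0,v_0)\le1$ and $Z$ lies in a fixed ball of $(C_b)^6$. On this set the maps $(Z,v_0)\mapsto P_\pm\in C_b$ are Lipschitz for the $L^\infty$ norm in $Z$ and the distance $\bd$ in $v_0$. The same is then true for $V$ and for the vector field. Gronwall's inequality and a continuation argument give assertion 1.

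The Wronskian of $\wt z$ and $\wt b$ is constant in time:
\begin{equation}\label{w1}
\wt z\,\wt b_t-\wt z_t\wt b=1 .
\end{equation}
For the datum $u_0$ this gives $b=z\int_0^tz^{-2}\dd\tau\ge ct$. By assertion 1, $|\widehat z-z|\le C\eta_0$ and $|\wt b-b|\le\int_0^t|\wt b_t-b_t|\dd\tau\le C\eta_0t$. Assertion 2 follows for small $\eta_0$.

By \eqref{w1}, $\wt z/\wt b$ decreases on $(0,T]$. So $\wt z(t)\ge C_0^{-2}(t/T)\inf\wt z(T)$ under the hypothesis of assertion 3. Also $\wt z\ge\frac12$ for small $t$, because $\wt z_t$ is bounded. Lemma \ref{lag} gives $\wt u_0\in\DT$, and \eqref{slope} follows from \eqref{w1}.

Assertion 4 follows from \eqref{split}, the previous assertions and the identity $(\wt u-u)\circ\wt y=\wt U-U+u\circ y-u\circ\wt y$. For assertion 5, integrate $\pa_t(z\wt z_t-z_t\wt z)=(\wt V-V)z\wt z$.\epf

\begin{remark}\label{moll}
In Theorem \ref{th1} at $t=T$ and in \eqref{disc}, it is enough to find perturbations in $C^1_c(\R)$. Indeed, mollifying them with a nonnegative kernel does not increase their Besov norms, and the mollifications converge in $C^1_b$. By assertion 4, applied at each perturbed datum, the new data are eventually in $\DT$ and their solutions converge uniformly. The Fatou property then preserves the lower bounds up to a constant factor.
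\end{remark}

\begin{lemma}\label{pers}
If $u_0\in\DT\cap W^{\infty,p}$, then $u\in C([0,T];W^{m,p})$ for all $m$. If $u_0\in\DT\cap\B$ with $s>1+\frac1p$ and $r<\infty$, then $u\in C([0,T];\B)$.
\end{lemma}
\pf We use two known facts. Under \eqref{old}, there is a local solution, continuous in $\B$, on a time interval depending only on $\|u_0\|_{\B}$ \cite{d1}. For $s>1$, a Lipschitz solution in $L^\infty(0,T;\B)$ satisfies \cite[Lemma 3.26]{BCD}
$$\|u(t)\|_{\B}\le\|u_0\|_{\B}\exp\Big(C\int_0^t\|u\|_{W^{1,\infty}}\dd\tau\Big).$$
These facts and the uniqueness of classical solutions give the first claim. For the second, the truncations $\sum_{j\le n}\Delta_ju_0\in W^{\infty,p}$ are bounded in $\B$ and converge to $u_0$ in $C^1_b$. By Lemma \ref{stab}, their solutions exist on $[0,T]$ for large $n$, are uniformly Lipschitz and converge uniformly to $u$. Hence $u\in L^\infty(0,T;\B)$, and Lemma \ref{transport} gives the continuity in time.\epf

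\subsection{Technical Lemmas}
The first construction moves two particles apart during the whole interval $(0,T]$.

\begin{lemma}\label{push}
There are $g\in C_c^\infty(\R)$ and $\xi_1<\xi_2$ such that, for all small $\gamma>0$, the flow $\wt y$ of $u_0+\gamma g$ satisfies
$$\wt y(t,\xi_2)-\wt y(t,\xi_1)>y(t,\xi_2)-y(t,\xi_1),\qquad 0<t\le T.$$
\end{lemma}
\pf Take $g(\xi)=\xi\phi(\xi/\kappa)$ and $\xi_2=-\xi_1=\kappa/2$. Then $g'=1$ on $[\xi_1,\xi_2]$, and $\bd(u_0,u_0+\gamma g)\le C\gamma\kappa$ by \eqref{dist}. On this interval \eqref{wr} gives $2z^2\pa_t(\wt z/z)\ge\gamma(1-C\kappa)>0$ if $\kappa$ is small. So $\wt z>z$ there for $t>0$, and we integrate \eqref{jac}.\epf

The second construction hides a unit of energy in an almost nondecreasing function.

\begin{lemma}\label{hide}
Let $\alpha<\frac12$, or $\alpha=\frac12$ and $\max\{p,r\}>2$. For every $\delta\in(0,1)$ there is $F\in C_c^\infty(-\delta,\delta)$ with
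$$F'\ge-\delta,\qquad \|F'\|_{L^2}=1,\qquad\|F\|_{\B}\le\delta .$$
\end{lemma}
\pf It suffices to obtain $\|F'\|_{L^2}\ge1$ and then normalize. Let $\theta=\phi(\cdot/\delta)$. Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,1]$ and $H=2$ on $[2,\infty)$. Thus $\|H'\|_{L^2}\ge2$. Fix $j_0$ with $2^{1-j_0}\le\delta/2$, and put $\psi=H(2\,\cdot)-H\in C_c^\infty$. For $j>j_0$ define
$$F_j=2^{-j/2}\theta H(2^j\cdot)=2^{-j/2}\Big(\theta H(2^{j_0}\cdot)+\sum_{i=j_0}^{j-1}\psi(2^i\cdot)\Big).$$
Then $F_j'=2^{j/2}H'(2^j\cdot)+O_\delta(2^{-j/2})$. The leading terms are nonnegative, mutually orthogonal, and have $L^2$ norm $\|H'\|_{L^2}$. By Lemma \ref{upper},
$$\|F_j\|_{B^\sigma_{p,1}}\le C_{\delta,\sigma}2^{j(\sigma-\frac1p-\frac12)}\qquad\text{for }\sigma>\tfrac1p .$$
If $\alpha<\frac12$, use this with $\max\{s,\frac1p\}<\sigma<\frac12+\frac1p$ and take $F=F_j$ with $j$ large. If $\alpha=\frac12$ and $r>2$, take $F=K^{-1/2}\sum_{j=K+1}^{2K}F_j$ with $K$ large. Its norm is at most $C_\delta K^{1/r-1/2}$ by Lemma \ref{upper}.

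If $\alpha=\frac12$ and $p>2$, then $0<s<1$. Choose a smooth $1$-periodic $G$ with $G'\ge-\delta/2$ and $\int_0^1(G')^2\ge4/\delta$, and put $F=\ell\,\theta\, G(\cdot/\ell)$. As $\ell\to0$, we have $F'=\theta G'(\cdot/\ell)+O_\delta(\ell)$, so $\|F'\|_{L^2}^2\to\int\theta^2\int_0^1(G')^2\ge4$. Moreover $\|F\|_{\B}\le C_\delta\ell^{1-s}$. A small $\ell$ gives the claim.\epf

The third construction prescribes the Jacobian at time $T$ on a short interval.

\begin{lemma}\label{shoot}
Let $\ell>0$ be small enough. For each $\zeta\in C^1([-\ell,\ell])$ with $0<\zeta\le C_0^{-1}$ there is $f_\zeta\in C^1_c(\R)$, supported in $[-\ell,3\ell]$, such that $u_0+f_\zeta\in\mathcal N\cap\DT$ and
$$\wt z(T,\xi)=\zeta(\xi)\qquad\text{for }|\xi|\le\ell/2 .$$
Moreover $\|f_\zeta'\|_{L^\infty}\le C$ and $\|f_\zeta'-f_{\zeta^*}'\|_{L^\infty}\le C\|\zeta-\zeta^*\|_{L^\infty}$. If $u_0$ is $C^2$ near $0$ and $|\zeta'|\le1$, then also $\|f_\zeta''\|_{L^\infty}\le C/\ell$.
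\end{lemma}
\pf Let $\mathcal X$ be the set of continuous $k$ supported in $[-\ell,\ell]$ with $-2C_0^2\le k\le0$, endowed with the uniform distance. For $k\in\mathcal X$ put $f^k(\xi)=\int_{\xi-2\ell}^\xi k$. Then $(f^k)'=k$ on $[-\ell,\ell]$ and $(f^k)'=-k(\cdot-2\ell)\ge0$ elsewhere. By \eqref{dist},
$$\bd(u_0+f^k,u_0+f^{k^*})\le C\ell\|k-k^*\|_{L^\infty}.$$
In particular $u_0+f^k\in\mathcal N$ for small $\ell$. With $\widehat z$ and $\wt b$ corresponding to $u_0+f^k$, define
$$\Gamma(k)(\xi)=2\phi(\xi/\ell)\,\frac{\zeta(\xi)-\widehat z(T,\xi)}{\wt b(T,\xi)} .$$
By Lemma \ref{stab}, $\Gamma$ maps $\mathcal X$ into itself with Lipschitz constant $C\ell\le\frac12$. Let $k$ be its fixed point and $f_\zeta=f^k$. Since $\Gamma$ is Lipschitz in $\zeta$, so is $k$. By \eqref{split}, at time $T$,
$$\wt z=(1-\phi(\cdot/\ell))\widehat z+\phi(\cdot/\ell)\zeta\quad\text{on }[-\ell,\ell],\qquad \wt z\ge\widehat z\quad\text{elsewhere}.$$
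Hence $\inf\wt z(T)>0$, and $u_0+f_\zeta\in\DT$.

Finally, $\wt z$ and $\wt z_t$ are bounded uniformly in $\ell$ and $\zeta$. By \eqref{jac} and \eqref{dP} so is $\wt V_\xi$, and then by \eqref{ode} so are $\wt a_\xi$ and $\wt b_\xi$. Under the last hypotheses of the lemma, differentiating $k=\Gamma(k)$ gives $|k'|\le C/\ell$.\epf

\section{Non-uniform continuous dependence}
\subsection{The case $s>1$}

Let $s>1$, $M=\lfloor s\rfloor+1$ and $N=2M\Lambda^2+2$. Take $g,\xi_1,\xi_2$ from Lemma \ref{push}. For small $\mu>0$ and $\ell>0$ set
$$(K,\ep)=\begin{cases}\big(\lceil\ell^{\,p(s-1)-1}\rceil,\ \mu\big),& s<1+\frac1p,\\[2pt] \big(1,\ \mu\ell^{\,\alpha-1}\big),& s\ge1+\frac1p.\end{cases}$$
In both cases
\begin{equation}\label{par}
\ep\le\mu,\qquad \lim_{\ell\to0}K\ell=0,\qquad \mu\le\ep\ell^{1-s}(K\ell)^{1/p}\le2\mu .
\end{equation}
We place a cluster of $K$ bumps at each of the points $\xi_1,\xi_2$:
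$$h_\ell(\xi)=\ep\ell\sum_{i=1}^2\sum_{k=0}^{K-1}\phi\Big(\frac{\xi-\xi_i}{\ell}-Nk\Big).$$
For small $\ell$ the bumps have disjoint supports. Lemma \ref{upper} and \eqref{par} then give
\begin{equation}\label{hl}
\|h_\ell\|_{\B}\le C_1\mu,\qquad \|h_\ell\|_{C^1_b}\le C\ep,\qquad\|h_\ell'\|_{L^1}\le C\ep K\ell .
\end{equation}
We first show that the bumps are carried by the flow, up to an error whose differences are small.

\begin{proposition}\label{carry}
Let $\mu$ be small and $\|v_0-u_0\|_{C^1_b}\le\ep_1/2$. Let $\wt y$ be the flow of $v_0+h_\ell$, and put
$$R=\bS_t(v_0+h_\ell)-\bS_t(v_0)-h_\ell\circ\wt y^{-1},\qquad d=2\Lambda\ell .$$
Then, as $\ell\to0$ with $\mu$ and $v_0$ fixed,
$$|D_d^MR(t,x)|\le(C\mu+o(1))\,\ep\ell$$
uniformly for $t\in[0,T]$ and $x$ in a bounded set. The constant $C$ does not depend on $\mu$ or $v_0$.
\end{proposition}
\pf In this proof $v,y,z$ refer to $v_0$, and $\wt v,\wt y,\wt z$ to $v_0+h_\ell$. Both data lie in $\mathcal U$. By \eqref{dist} and \eqref{hl}, $\eta:=\bd(v_0,v_0+h_\ell)\le C\ep K\ell=o(\ep)$. Lemma \ref{stab} gives $|\wt y-y|\le C\eta$, $|\wt z-z|\le C\ep$ and
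\begin{equation}\label{key}
\wt z^{\,2}\,(\wt v_x\circ\wt y-v_x\circ y)=\frac{\wt z}{z}\cdot2(z\wt z_t-z_t\wt z)=h_\ell'+O(\ep^2+\eta).
\end{equation}
It suffices to bound the increment of $R$ over a subinterval of $[x,x+Md]$. Write this subinterval as $\wt y(J)$, so that $|J|\le C\ell$. By \eqref{key}, the increment equals
$$\int_J\big[\wt z^{\,2}(\wt v_x-v_x)\circ\wt y-h_\ell'\big]\dd\xi=\int_J\wt z^{\,2}(v_x\circ y-v_x\circ\wt y)\dd\xi+O\big(\ell(\ep^2+\eta)\big).$$
Put $q=v_x(t,\cdot)-v_x(t,x)$. By \eqref{jac}, the last integral is
$$\int_J(\wt z^{\,2}-z^2)\,q\circ y\,\dd\xi+\int_{y(J)}q-\int_{\wt y(J)}q .$$
Since $v_x$ is locally uniformly continuous, $q=o(1)$ on $y(J)\cup\wt y(J)$. Thus the first term is $o(\ep\ell)$. The symmetric difference of $y(J)$ and $\wt y(J)$ has measure at most $C\min\{\eta,\ell\}$. This is at most $C\ep\ell$ if $K=1$, and at most $C\ep\ell/\mu$ if $\ep=\mu$. So the other two terms also contribute $o(\ep\ell)$.\epf

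\begin{proposition}\label{high}
Theorem \ref{th1} holds for $s>1$.
\end{proposition}
\pf Put $\mu=\rho/C_1$ and $g_n=\gamma_ng$, where the $\gamma_n>0$ are small and tend to $0$. Denote by $y$, $y_n$, $\wt y$, $\wt y_n$ the flows of $u_0$, $u_0+g_n$, $u_0+h_\ell$, $u_0+g_n+h_\ell$. For small $\rho_0$ all four data lie in $\mathcal U\subset\DT$. Set
$$E=\bS_t(u_0+g_n)-\bS_t(u_0),\qquad W=\bS_t(u_0+h_\ell+g_n)-\bS_t(u_0+h_\ell).$$
Then
\begin{equation}\label{four}
W-E=h_\ell\circ\wt y_n^{-1}-h_\ell\circ\wt y^{-1}+R_n-R,
\end{equation}
where $R_n$ and $R$ are the errors of Proposition \ref{carry} for $v_0=u_0+g_n$ and $v_0=u_0$. We fix $n$ and let $\ell\to0$. All estimates below are uniform in $t\in[T/n,T]$.

By Lemma \ref{push}, the two-point sets $\{y(t,\xi_1),y(t,\xi_2)\}$ and $\Sigma_t=\{y_n(t,\xi_1),y_n(t,\xi_2)\}$ are different for $t>0$. By compactness there is $\sigma_n>0$ such that, for each $t\in[T/n,T]$, some $i=i(t)$ satisfies $\operatorname{dist}(y(t,\xi_i),\Sigma_t)\ge\sigma_n$. Define
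$$\Omega_t=\wt y\Big(t,\ \bigcup_{k=0}^{K-1}\big\{\xi:|\xi-\xi_i-Nk\ell|\le\ell/2\big\}\Big),\qquad\text{so that }|\Omega_t|\ge K\ell/\Lambda .$$
The set $\Omega_t$ is within $o(1)$ of $y(t,\xi_i)$, while the support of $h_\ell\circ\wt y_n^{-1}$ is within $o(1)$ of $\Sigma_t$. Hence $D_d^M(h_\ell\circ\wt y_n^{-1})=0$ on $\Omega_t$ for small $\ell$.

Let $x=\wt y(t,\xi)\in\Omega_t$. Then $h_\ell(\xi)=\ep\ell$. For $1\le j\le M$ we have
$$2\ell\le\wt y^{-1}(x+jd)-\xi\le2M\Lambda^2\ell=(N-2)\ell ,$$
so $h_\ell$ vanishes at $\wt y^{-1}(x+jd)$. Therefore $|D^M_d(h_\ell\circ\wt y^{-1})|=\ep\ell$ on $\Omega_t$. If $\rho_0$ is small, \eqref{four} and Proposition \ref{carry} give, for small $\ell$,
\begin{equation}\label{low}
|D_d^M(W-E)|\ge\tfrac12\ep\ell\quad\text{on }\Omega_t .
\end{equation}

Suppose that $r<\infty$. We claim that $D^M_dE=o(\ep\ell)$ on $\Omega_t$. If $s\le1+\frac1p$, this holds because $\ep=\mu$, $M\ge2$ and $E_x$ is continuous on $[0,T]\times\R$. If $s>1+\frac1p$, then $\ep\ell=\mu\ell^\alpha$. By Lemma \ref{pers}, the functions $E(t)$ form a compact subset of $B^\alpha_{\infty,r}$, and the claim follows from Lemma \ref{diff}. So we can choose $\ell=\ell_n$ such that $|D_d^MW|\ge\frac14\ep\ell$ on $\Omega_t$. Lemma \ref{diff} and \eqref{par} yield
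$$\|W(t)\|_{\B}\ge c\,\ell^{-s}\ep\ell\,(K\ell)^{1/p}\ge c\mu\qquad\text{for all }t\in[T/n,T],$$
with $c$ independent of $n$ and $\mu$. With $f_n=h_{\ell_n}$, this proves \eqref{main} for every $t\in(0,T]$.

If $r=\infty$, then \eqref{low} gives in the same way $\|W(T)\|_{\B}+\|E(T)\|_{\B}\ge c\mu$ for some $\ell=\ell_n$. We take $f_n=h_{\ell_n}$ if the first norm is at least $c\mu/2$, and $f_n=0$ otherwise.\epf

\subsection{The case $s\le1+\frac1p$}

In this subsection all Lagrangian quantities are evaluated at $t=T$. For a perturbed datum $\wt u_0$ we write
$$w=\bS_T(\wt u_0)-\bS_T(u_0).$$

\begin{proposition}\label{release}
Let $\alpha<\frac12$, or $\alpha=\frac12$ and $\max\{p,r\}>2$. Then \eqref{disc} holds for some $g_n\in C_c^\infty(\R)$.
\end{proposition}
\pf Let $F_n$ be given by Lemma \ref{hide} with $\delta=1/n$. Put $g_n=\mu F_n$, where $\mu>0$ is small and independent of $n$. Since $\|F_n'\|_{L^1}\to0$, \eqref{dist} gives $\bd(u_0,u_0+g_n)\le\mu^2+o(1)$. So $u_0+g_n\in\mathcal N$ for large $n$. By \eqref{split}, $\wt z\ge C_0^{-1}-C/n$, and hence $u_0+g_n\in\DT$ for large $n$.

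Let $J_n=[-\frac1n,\frac1n]$, $I_n=\wt y(J_n)$ and $x_0=y(T,0)$. By \eqref{jac} and \eqref{split}, $|I_n|=\frac14\int\wt b^{\,2}(g_n')^2+o(1)$. Together with Lemma \ref{stab}, this gives for large $n$
$$|I_n|\ge c\mu^2,\qquad I_n\subset[x_0-C\mu^2,x_0+C\mu^2].$$
Along a subsequence, all the $I_n$ contain a fixed open interval $I$.

By \eqref{slope} for the datum $u_0$,
$$\frac{2b_t}{b}(T,0)-u_x(T,x_0)=\frac{2}{(bz)(T,0)}=:2\beta>0 .$$
On $J_n$ we have $\wt b_t/\wt b=(b_t/b)(T,0)+O(\mu^2)+o(1)$. Since $u_x(T,\cdot)$ is continuous, we can fix $\mu$ so small that \eqref{slope} gives, for large $n$,
$$w_x\circ\wt y\ge\beta-\frac{2}{\wt b\,\wt z}\quad\text{on }J_n .$$
Let $\psi\in C_c^\infty(I)$ satisfy $0\le\psi\le1$ and $\psi\not\equiv0$. Then
$$\int w_x\psi\,\dd x\ge\beta\int\psi\,\dd x-C\int_{J_n}\wt z\,\dd\xi,\qquad \int_{J_n}\wt z\,\dd\xi\le|J_n|^{1/2}|I_n|^{1/2}\to0 .$$
Since $|\int w_x\psi|\le C_\psi\|w\|_{\B}$, the subsequence satisfies \eqref{disc}.\epf

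Next we use the data $u_0+f_\zeta$ of Lemma \ref{shoot}. By \eqref{jac}, \eqref{slope} and Lemma \ref{stab}, they satisfy
\begin{equation}\label{prof}
\wt y_\xi=\zeta^2,\qquad w_x\circ\wt y=-\frac{2}{\wt b\,\zeta}+O(1),\qquad \wt b=b(T,0)+O(\ell)\qquad\text{on }J=[-\ell/2,\ell/2].
\end{equation}

\begin{proposition}\label{focus}
Assume that $u_0$ is $C^2$ near $0$. Let $\frac12<\alpha<1$, or $\alpha=\frac12$ and $\min\{p,r\}<2$. Then \eqref{disc} holds with limit $+\infty$ for some $g_n\in C_c^\infty(\R)$.
\end{proposition}
\pf Here $0<s<2$. If $|\zeta'|\le1$, Lemmas \ref{shoot} and \ref{upper} give $\|f_\zeta\|_{\B}\le C\ell^{1-\alpha}$. In view of Remark \ref{moll}, it suffices to show that $\|w\|_{\B}$ is unbounded over such $\zeta$ for each fixed small $\ell$. In each case below, $\zeta$ is $\delta$ times a smooth positive profile, and $\delta$ is chosen small after the profile. The restrictions on $\zeta$ and $\zeta'$ are then satisfied.

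If $\zeta$ equals a small constant $\delta_*$ on a subinterval of $J$ of length $\lambda$, then \eqref{prof} gives
\begin{equation}\label{step}
\omega_1(w,\lambda\delta_*^2)_\infty\ge c\lambda\delta_* .
\end{equation}

{\bf\underline{Case $\frac12<\alpha<1$}.}\quad Take $\zeta\equiv\delta$. By \eqref{step} and Lemma \ref{diff},
$$\|w\|_{\B}\ge c\|w\|_{B^\alpha_{\infty,\infty}}\ge c\,\ell^{1-\alpha}\delta^{1-2\alpha}\to\infty\quad\text{as }\delta\to0 .$$

{\bf\underline{Case $\alpha=\frac12$, $r<2$}.}\quad Choose $K$ disjoint closed subintervals of $J$ of length $\lambda=\ell/(2K)$, and let $\zeta=2^{-i}\delta$ on the $i$-th one. The scales $d_i=4^{-i}\lambda\delta^2$ lie in different dyadic intervals, and $d_i^{-1/2}\omega_1(w,d_i)_\infty\ge c\lambda^{1/2}$ by \eqref{step}. Hence
$$\|w\|_{\B}\ge c\|w\|_{B^{1/2}_{\infty,r}}\ge c\,\ell^{1/2}K^{\frac1r-\frac12}\to\infty\quad\text{as }K\to\infty .$$

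{\bf\underline{Case $\alpha=\frac12$, $p<2$}.}\quad Let $\zeta_1(\tau)=2+\sin2\pi\tau$ and $\Phi(\tau)=\int_0^\tau\zeta_1^2$. The function $G=1/(\zeta_1\circ\Phi^{-1})$ is continuous, nonconstant and $\frac92$-periodic. Fix $\tau_0\in(0,1)$ which is not a period of $G$. For $K\ge3$ take $\zeta(\xi)=\delta\zeta_1(K\xi/\ell)$ and put $d=\delta^2\ell/K$. By \eqref{prof}, $\wt y(\xi)=\wt y(0)+d\,\Phi(K\xi/\ell)$ on $J$. So $\wt y(J)$ has length $\frac92Kd$, and on this interval
$$\delta\, w_x(x)=-\frac{2}{b(T,0)}\,G\Big(\frac{x-\wt y(0)}{d}\Big)+O(\ell+\delta).$$
For small $\ell$ and $\delta$, it follows that $|D_{\tau_0d}w_x|\ge c/\delta$ on a set of measure at least $cKd$. Since $s-1=\frac1p-\frac12\in(0,1)$, Lemma \ref{diff} gives
$$\|w\|_{\B}\ge c\|w_x\|_{B^{s-1}_{p,\infty}}\ge c\,d^{\frac12-\frac1p}\delta^{-1}(Kd)^{\frac1p}=c\,\ell^{1/2}K^{\frac1p-\frac12},$$
which tends to infinity with $K$.\epf

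\begin{proposition}\label{energy}
Theorem \ref{th1} holds for $(s,p,r)=(1,2,2)$.
\end{proposition}
\pf Lemma \ref{shoot} gives $\|f_\zeta\|_{B^1_{2,2}}\le C_2\ell^{1/2}$. Choose $\ell$ with $C_2\ell^{1/2}=\rho$. For constants $0<\delta_n^*<\delta_n\to0$, put $f_n=f_{\delta_n}$ and $g_n=f_{\delta_n^*}-f_{\delta_n}$. Then $\|g_n\|_{H^1}\le C\delta_n\to0$. By \eqref{prof}, $\pa_x\bS_T(u_0+f_n+g_n)\le-c/\delta_n^*$ on an interval of length $\ell(\delta_n^*)^2$. The function $\pa_x\bS_T(u_0+f_n)$ is bounded and does not depend on $\delta_n^*$. So, if $\delta_n^*$ is small enough,
$$\|\bS_T(u_0+f_n+g_n)-\bS_T(u_0+f_n)\|_{H^1}\ge c\,\ell^{1/2}\ge c\rho .$$
We conclude by Remark \ref{moll}.\epf

\begin{proposition}\label{crit}
Assume that $u_0$ is $C^2$ near $0$. Let $\alpha=1$, and let $r>1$ or $p=\infty$. Then \eqref{disc} holds with limit $+\infty$ for some $g_n\in C_c^\infty(\R)$.
\end{proposition}
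\pf {\bf\underline{Case $r>1$}.}\quad Let
$$F(\xi)=-\frac1K\sum_{j=K+1}^{2K}\xi\,\phi(2^j\xi).$$
This function is supported in $[-2^{-K},2^{-K}]$, with $F'(0)=-1$ and $|F'|\le C$. By Lemma \ref{upper}, $\|F\|_{\B}\le CK^{1/r-1}$. For large $K$, the data $u_0+\lambda F$ with $0\le\lambda\le4C_0^2$ lie in $\mathcal N$. It suffices to show, for each large $K$, that $\|w\|_{\B}$ is unbounded over those of them which belong to $\DT$.

The function $m(\lambda)=\inf_\xi\wt z(T,\xi)$ is continuous, and $m(0)>0$. Evaluating \eqref{split} at $\xi=0$ gives $m(4C_0^2)<0$. Let $\lambda$ increase to the first zero of $m$. Then $u_0+\lambda F\in\DT$ by Lemma \ref{stab}, and $m=m(\lambda)\to0$. Once $m<C_0^{-1}$, the infimum is attained at some $\xi_\lambda\in\operatorname{supp}F$. As in Lemma \ref{shoot}, $\wt a_\xi$ and $\wt b_\xi$ are uniformly bounded. So $|\wt z_\xi|\le C_K$ on a fixed neighbourhood of $\operatorname{supp}F$, and
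$$m\le\wt z\le C_Km\quad\text{on }[\xi_\lambda,\xi_\lambda+m].$$
The image of this interval under $\wt y$ has length at most $C_Km^3$. By \eqref{slope}, $w$ decreases across it by at least $cm^2$ when $m$ is small. Therefore
$$\|w\|_{\B}\ge c\|w\|_{B^{3/4}_{\infty,\infty}}\ge c_K\,m^{-1/4}\to\infty .$$

{\bf\underline{Case $(s,p,r)=(1,\infty,1)$}.}\quad Fix a small $\ep>0$. With $L=64^K$, define
$$f(\xi)=\frac{\ep}{L}\sin(L\xi)\sum_{j=K+1}^{2K}\phi(4^j\xi-3).$$
The summands have disjoint supports contained in $[0,4^{-K}]$. We have $|f|\le\ep/L$, $|f'|\le C\ep$ and $|f''|\le C\ep L$. So $u_0+f\in\mathcal U$, and $\|f\|_{B^1_{\infty,1}}\le C\ep$ by Lemma \ref{upper}. It suffices to prove that $\|w\|_{B^1_{\infty,1}}\to\infty$ as $K\to\infty$.

Since $\bd(u_0,u_0+f)\to0$, we obtain from \eqref{wr} and \eqref{split}, uniformly on $[0,4^{-K}]$,
$$\pa_\xi(w\circ\wt y)=\wt z^{\,2}(\wt u_x\circ\wt y-u_x\circ y)+o(1)=\frac{\wt z}{z}f'+o(1)=f'+\kappa(f')^2+o(1),$$
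where $\kappa=b(T,0)/(2z(T,0))>0$. Let $K<j\le2K$. On $J_j=4^{-j}[\frac52,\frac72]$ we have $f'=\ep\cos L\xi$, and $L|J_j|\ge4^K$. On $J_j^*=4^{-j}[1,2]$ we have $f'=0$. Uniformly in $j$, the increments of $w$ over $\wt y(J_j)$ and $\wt y(J_j^*)$ are therefore
$$\big(\tfrac12\kappa\ep^2+o(1)\big)4^{-j}\qquad\text{and}\qquad o(1)\,4^{-j}.$$
Both intervals have length comparable to $4^{-j}$ and lie in $I_j=\wt y(4^{-j}[1,4])$. So, for large $K$, every affine function differs from $w$ by at least $c\ep^24^{-j}$ somewhere in $I_j$.

Let $A$ be the affine function which agrees with $w$ at the ends of $I_j$. Take a second difference centred at a maximum point of $|w-A|$ on $I_j$, with step equal to the distance to the nearer end. This shows that $\omega_2(w,|I_j|)_\infty\ge\max_{I_j}|w-A|\ge c\ep^24^{-j}$. Since $|I_j|\le3\Lambda4^{-j}$, summing over $j$ in Lemma \ref{diff} gives $\|w\|_{B^1_{\infty,1}}\ge c\ep^2K$.\epf

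\subsection{Proofs of the theorems}

{\bf Proof of Theorem \ref{th1}}\quad The case $s>1$ is Proposition \ref{high}, and the case of $H^1$ is Proposition \ref{energy}. For the indices of Proposition \ref{release} we take $f_n=0$ and $\rho_0=1$.

Every remaining triple has $s\le1$ and is covered by Proposition \ref{focus} or \ref{crit}. These require a datum which is $C^2$ near $0$. Let $u_0^\nu$ be a mollification of $u_0$ and put $f^\nu=\phi\,(u_0^\nu-u_0)\in C^1_c(\R)$. Then $u_0+f^\nu$ is smooth near $0$, and $f^\nu\to0$ in $C^1_b$ as $\nu\to0$. We also have $f^\nu\to0$ in $\B$. For $r<\infty$ this holds because $u_0^\nu\to u_0$ in $\B$. For $r=\infty$ it holds because $s\le1$ and $f^\nu\to0$ in $W^{1,p}$. Fix $\nu$ such that $u_0+f^\nu\in\DT$ and $\|f^\nu\|_{\B}\le\rho$. Take $f_n=f^\nu$, and take $g_n$ from Proposition \ref{focus} or \ref{crit} applied at $u_0+f^\nu$. The left side of \eqref{main} at $t=T$ is then $+\infty$, and Remark \ref{moll} completes the proof.\epf

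\noindent{\bf Proof of Theorem \ref{th2}}\quad The indices in Propositions \ref{release}, \ref{focus} and \ref{crit} exhaust the complement of \eqref{good}. This proves part 2.

For part 1, let $v=\bS_t(v_0)$ and $w=v-u$. By Lemma \ref{pers}, $u$ and $v$ belong to $C([0,T];W^{m,p})$ for all $m$. We have
$$w_t+vw_x=-wu_x+\mathbf P(v)-\mathbf P(u).$$
In the first two cases of \eqref{good}, Lemma \ref{transport} bounds the right side in $\B$ by
$$C\big(\|u\|_{B^{s+1}_{p,r}}+\|v\|_{\B}\big)\|w\|_{\B}.$$
As long as $\|w\|_{\B}\le1$, the same lemma and Gronwall's inequality give $\|w(t)\|_{\B}\le C\|w(0)\|_{\B}$. If $\|w(0)\|_{\B}$ is small, a continuity argument extends this bound to $[0,T]$.

In the case of $H^1$, put $m=u-u_{xx}$ and $n=w-w_{xx}$. Equation \eqref{0} gives
$$n_t+(un_x+2u_xn)+w(m+n)_x+2w_x(m+n)=0 .$$
After multiplication by $w$, the last two terms form the derivative of $w^2(m+n)$. Integrating by parts, we get
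$$\frac{\dd}{\dd t}\|w\|_{H^1}^2=2\int(uw_x-u_xw)\,n\,\dd x=\int\big[(u_{xxx}-3u_x)w^2-u_xw_x^2\big]\dd x\le C\|w\|_{H^1}^2,$$
where $C$ depends only on $u$. Gronwall's inequality finishes the proof.\epf

\begin{thebibliography}{99}
\addtolength{\itemsep}{-1.0ex}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \textit{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BL} J. Bourgain and D. Li, \textit{Galilean boost and non-uniform continuity for incompressible Euler}, Comm. Math. Phys., {\bf372} (2019), 261--280.

\bibitem{BC} A. Bressan and A. Constantin, \textit{Global conservative solutions of the Camassa-Holm equation}, Arch. Ration. Mech. Anal., {\bf183} (2007), 215--239.

\bibitem{By} P. Byers, \textit{Existence time for the Camassa-Holm equation and the critical Sobolev index}, Indiana Univ. Math. J., {\bf55} (2006), 941--954.

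\bibitem{CH} R. Camassa and D. D. Holm, \textit{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett., {\bf71} (1993), 1661--1664.

\bibitem{CE} A. Constantin and J. Escher, \textit{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math., {\bf181} (1998), 229--243.

\bibitem{d1} R. Danchin, \textit{A few remarks on the Camassa-Holm equation}, Differential Integral Equations, {\bf14} (2001), 953--988.

\bibitem{d3} R. Danchin, \textit{A note on well-posedness for Camassa-Holm equation}, J. Differential Equations, {\bf192} (2003), 429--444.

\bibitem{FF} B. Fuchssteiner and A. Fokas, \textit{Symplectic structures, their B\"acklund transformations and hereditary symmetries}, Phys. D, {\bf4} (1981/82), 47--66.

\bibitem{GYY} Y. Guo, W. Ye and Z. Yin, \textit{Ill-posedness for the Cauchy problem of the Camassa-Holm equation in $B^1_{\infty,1}(\R)$}, arXiv:2112.10081.

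\bibitem{GLMY} Z. Guo, X. Liu, L. Molinet and Z. Yin, \textit{Ill-posedness of the Camassa-Holm and related equations in the critical space}, J. Differential Equations, {\bf266} (2019), 1698--1707.

\bibitem{HK} A. Himonas and C. Kenig, \textit{Non-uniform dependence on initial data for the CH equation on the line}, Differential Integral Equations, {\bf22} (2009), 201--224.

\bibitem{HKM} A. Himonas, C. Kenig and G. Misio{\l}ek, \textit{Non-uniform dependence for the periodic CH equation}, Comm. Partial Differential Equations, {\bf35} (2010), 1145--1162.

\bibitem{HMP} A. Himonas, G. Misio{\l}ek and G. Ponce, \textit{Non-uniform continuity in $H^1$ of the solution map of the CH equation}, Asian J. Math., {\bf11} (2007), 141--150.

\bibitem{In} H. Inci, \textit{On the well-posedness of the Holm-Staley b-family of equations}, arXiv:1511.07235.

\bibitem{Lee} J. M. Lee, \textit{Global Lagrangian solutions of the Camassa-Holm equation}, arXiv:1710.05484.

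\bibitem{Len} J. Lenells, \textit{The Hunter-Saxton equation describes the geodesic flow on a sphere}, J. Geom. Phys., {\bf57} (2007), 2049--2064.

\bibitem{LWYZ} J. Li, X. Wu, Y. Yu and W. Zhu, \textit{Non-uniform dependence on initial data for the Camassa-Holm equation in the critical Besov space}, J. Math. Fluid Mech., {\bf23} (2021); arXiv:2007.04501.

\bibitem{LY} J. Li and Z. Yin, \textit{Remarks on the well-posedness of Camassa-Holm type equations in Besov spaces}, J. Differential Equations, {\bf261} (2016), 6125--6143.

\bibitem{LYZ} J. Li, Y. Yu and W. Zhu, \textit{Non-uniform dependence on initial data for the Camassa-Holm equation in Besov spaces}, J. Differential Equations, {\bf269} (2020); arXiv:2001.00290.

\bibitem{LYZ2} J. Li, Y. Yu and W. Zhu, \textit{Non-uniform dependence on initial data for the Camassa-Holm equation in Besov spaces: Revisited}, arXiv:2112.14104.

\bibitem{LYZ3} J. Li, Y. Yu and W. Zhu, \textit{Ill-posedness for the Camassa-Holm and related equations in Besov spaces}, arXiv:2104.05973.

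\bibitem{LuYY} Z. Luo, W. Ye and Z. Yin, \textit{A complete characterization of wave breaking for the Camassa-Holm equation}, arXiv:2612.09972.

\bibitem{Tr} H. Triebel, \textit{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{YYG} W. Ye, Z. Yin and Y. Guo, \textit{The well-posedness for the Camassa-Holm type equations in critical Besov spaces $B^{1+1/p}_{p,1}$ with $1\le p<+\infty$}, J. Differential Equations, {\bf367} (2023), 729--748.

\bibitem{YL} Y. Yu and F. Liu, \textit{Non-uniform dependence on initial data for the generalized Camassa-Holm equation in $C^1$}, arXiv:2405.17771.

\end{thebibliography}
\end{document}
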